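# Thin Film Flows with Vanishing Surface Tension and Slip

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a thin viscous film running down an inclined plane as the surface tension $\varepsilon$ tends to zero. For the mobilities $u^n$, $2\le n<3$, we prove convergence to the entropy solution of the first order conservation law, dry regions being allowed. For the Navier slip mobility $u^3+bu^2$ with $b\to0$, we prove that a film released onto a dry plane converges to the entropy solution if and only if $\varepsilon^{1/2}\log(1/b)\to0$.

*Key words and phrases:* thin film equation, moving contact line, Navier slip, entropy solutions, Young measures.

## 1. Introduction

In the lubrication approximation, the height $u=u^\varepsilon\ge0$ of a film on an inclined plane satisfies
$$\partial_tu+\partial_xm(u)=-\varepsilon\,\partial_x\big(m(u)\,\partial_x^3u\big),\qquad t>0,\quad x\in I=(0,P).\tag{1.1}$$
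The length $P$ is arbitrary. We close the plane by two impermeable walls and prescribe
$$u_x=m(u)(1+\varepsilon u_{xxx})=0\ \text{ at }x=0,P,\qquad u(0,\cdot)=u_0^\varepsilon.\tag{1.2}$$
The question is whether $u^\varepsilon$ converges, as $\varepsilon\to0$, to the entropy solution $\bar u$ of
$$\partial_tu+\partial_xf(u)=0\ \text{ on }\mathbb R,\qquad f(u)=u^n,\qquad u(0,\cdot)=u_0,\tag{1.3}$$
where $u_0$ is extended by zero outside $I$. We always assume:

**(A₁)** Either $m(u)=u^n$ with $2\le n<3$, or $n=3$ and $m(u)=u^3+bu^2$ with $b=b(\varepsilon)\in[0,1]$ tending to zero.

**(A₂)** The $u_0^\varepsilon\ge0$ are smooth, uniformly bounded, and have zero slope at the walls. They converge in $L^1$ to $u_0\not\equiv0$, and $\varepsilon\|\partial_xu_0^\varepsilon\|_{L^2}^2\to0$.

Let $M=\int u_0$, and let $x_0$ be the right end of the support of $u_0$. The sharp results concern fluid released from behind a gate:

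**(B)** $n=3$, $b>0$, $x_0<P$, $u_0^\varepsilon=0$ on $[x_0,P]$, and $\liminf_{\varepsilon\to0}\min_{[0,x]}u_0^\varepsilon>0$ for every $x<x_0$.

The resistance of the contact line is measured by
$$\Lambda=1+\int_{\min(1,\,\min u_0^\varepsilon)}^1\frac{s^2}{m(s)}\,ds,\qquad \kappa=\varepsilon^{1/2}\Lambda .$$
Thus $\Lambda$ is bounded when $n<3$, and $\Lambda=1+\log(1+1/b)$ under (B).

Huppert [13] used (1.3) with $n=3$ to predict that the front is at $(27M^2t/4)^{1/3}$ for large times. This ignores the contact line, which cannot move without slip [12]. The front region has been studied by matched asymptotics [11].

The closest rigorous work is that of Otto and Westdickenberg [15], who proved convergence on the line for $m=u^n$ with $1<n<2$. To our knowledge, convergence across dry regions has remained open for $n\ge2$. This range contains the Navier slip exponent $n=2$ and Huppert's case $n=3$. Without gravity, the logarithmic effect of slip was analyzed in [10, 7].

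We prove convergence for general data when $\Lambda\le C\varepsilon^{-1/6}$ (Theorem 4.1). This covers all $2\le n<3$. It also covers $n=3$ with a slip length, or a precursor film, equal to any positive power of $\varepsilon$. Under (B), convergence holds if $\kappa\to0$ (Theorem 4.2) and fails otherwise (Theorem 4.3). If $\kappa\to\infty$, the front does not move at all. We do not identify the limit when $\kappa$ tends to a finite positive number, and we do not treat the unbounded plane.

A formal computation, not used below, explains the threshold. A front of speed $U$ has a slope $\theta$ with $\varepsilon\theta^3\sim U\Lambda$, by the Cox–Voinov law [5]. It must be pushed by a ridge of mass $\varepsilon\theta^2\sim(\kappa U)^{2/3}$.

Our plan shares some features with the work of LeFloch and Natalini [14] on diffusive-dispersive limits, where a maximum principle is also lacking. The third derivative produces terms cubic in $u_x$. They are controlled by a nonlinear dissipation together with an $L^\infty$ bound that is allowed to blow up, and the limit is described by a Young measure. Here the dissipation is $\varepsilon uu_{xx}^2$, and the entropies belong to the family of [3, 2, 4].

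Too few entropies are available to apply DiPerna's theorem [8] as in [14]. We use instead the observation of Panov [16] and De Lellis, Otto and Westdickenberg [6] that one entropy suffices for a convex flux. As in [6], we test the entropy balance with a function of the cumulative mass. The main new difficulty is that the total entropy dissipation is of order $\Lambda\to\infty$. We show that it is much smaller away from the front, and that no mass concentrates at the front when $\kappa\to0$.

## 2. Preliminaries

### 2.1 Young Measures and Entropy Solutions

**Lemma 2.1** (see [1, 17]). *Let $u_j\ge0$ be bounded in $L^1(Q)$, with $Q$ bounded. Along a subsequence, there are probability measures $\nu_z$ on $[0,\infty)$ such that $g(z,u_j(z))\rightharpoonup\langle\nu_z,g(z,\cdot)\rangle$ in $L^1$ whenever $g$ is a Carathéodory function and the left side is equi-integrable. If the $\nu_z$ are Dirac masses and $u_j$ is equi-integrable, then $u_j$ converges in $L^1$.*

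Set $f(p)=0$ for $p<0$, let $f^*$ be the Legendre transform of $f$, and let $h_0(x)=\int_{-\infty}^xu_0$. The entropy solution is $\bar u=\bar h_x$, where $\bar h$ is given by the Hopf–Lax formula [9]:
$$\bar h(t,x)=\min_{z\le x}\big\{h_0(z)+tf^*((x-z)/t)\big\}.\tag{2.1}$$
The function $\bar h$ is Lipschitz, nondecreasing in $x$, and zero for $x\le0$. It solves $\bar h_t+f(\bar h_x)=0$ a.e.

### 2.2 Thin Film Equations

Weak solutions of (1.1) are not known to be unique, and we use those given by the construction of Bernis and Friedman [3]. For $0<\sigma\le1$, replace $m$ by $\mu$, where $1/\mu=1/m+\sigma u^{-4}$, and add $\sigma^{1/4}$ to the data. The problem becomes
$$u_t+J_x=0,\qquad J=\mu(u)w,\qquad w=1+\varepsilon u_{xxx},\qquad u_x=w=0\ \text{ at }x=0,P.\tag{2.2}$$
Positive solutions are smooth for $t>0$ and satisfy
$$\frac d{dt}\int\Big(\frac\varepsilon2u_x^2-xu\Big)=-\int\mu w^2.\tag{2.3}$$

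Let $\eta(u)=\int_u^\infty(s-u)s^{-1/4}\mu(s)^{-1}ds\ge c\sigma u^{-9/4}$. Integration by parts and Cauchy–Schwarz give $\int u^{-1/4}u_xu_{xxx}\le0$, as in [2, 4]. Hence
$$\frac d{dt}\int\eta(u)=\int u^{-1/4}u_xw\le\frac43\,u(t,P)^{3/4}.\tag{2.4}$$
As in [3], the estimates (2.3) and (2.4) yield global positive solutions, which are Hölder continuous uniformly in $\sigma$. A *solution* $u^\varepsilon$ of (1.1)–(1.2) is any locally uniform limit of them as $\sigma\to0$.

Under (B), with $\varepsilon$ and $T$ fixed, (2.4) gives $\sigma\int u^{-9/4}\le C_{\varepsilon,T}\,\sigma^{-1/16}$ for $t\le T$. By Hölder's inequality, $\sigma\int u^{-2}\le C_{\varepsilon,T}\,\sigma^{1/18}$.

We may therefore choose $\sigma=\sigma(\varepsilon)\le\varepsilon$ so that the solution of (2.2) is uniformly within $\varepsilon$ of $u^\varepsilon$ for $t\le1/\varepsilon$ and, under (B),
$$P\sigma^{1/4}<b,\qquad \sigma\int u^{-2}\le\varepsilon\quad(t\le1/\varepsilon).\tag{2.5}$$
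It suffices to prove the theorems for these positive solutions, which we denote by $u^\varepsilon$ or $u$ from now on. We put
$$h=h^\varepsilon(t,x)=\int_0^xu(t,z)\,dz,\qquad\text{so that}\quad h_x=u,\quad h_t=-J.$$

## 3. A Priori Estimates

Fix $T>0$, and set $Q_T=(0,T)\times I$ and $L=\log(1/\varepsilon)$. Integrals with no stated domain are over $I$ or $Q_T$. Constants do not depend on $\varepsilon$, which is assumed small.

**Lemma 3.1.** *We have $\varepsilon\sup_t\int u_x^2+\iint\mu w^2\le C$ and $u\le C\varepsilon^{-1/3}$.*

*Proof.* The first bound follows from (2.3) and conservation of mass. For the second, use $\|u\|_\infty^{3/2}\le C+\frac32\int u^{1/2}|u_x|$ and Cauchy–Schwarz. ∎

We shall compare the dissipation and the remainder
$$\mathcal D(Q)=\varepsilon\iint_Quu_{xx}^2,\qquad \mathcal R(Q)=\varepsilon\iint_Q\big(|u_x|^3+(1+u)^2u_x^2+(1+u)^6\big).$$

**Lemma 3.2.** *Let $v\ge0$ be $C^2$, with $v_x=0$ at the walls and $\int v\le C$. Set $d=1+\int vv_{xx}^2$. Then*
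$$\|v\|_\infty\le Cd^{1/6},\qquad\int vv_x^2\le Cd^{2/3},\qquad\int\big(|v_x|^3+(1+v)^2v_x^2+(1+v)^6\big)\le Cd^{5/6}.$$

*Proof.* Let $S=\|v\|_\infty$, so that $\int v^3\le CS^2$. We have $\int vv_x^2=-\frac12\int v^2v_{xx}\le CSd^{1/2}$. Therefore
$$S^3\le C\int v^3+3\int v^2|v_x|\le CS^2+CS^{3/2}d^{1/4}.$$
This proves the first two bounds. The last follows from them and from $\int|v_x|^3=-2\int v|v_x|v_{xx}\le2d^{1/2}(\int vv_x^2)^{1/2}$. ∎

Let $u_*=\infty$ if $n>2$. If $n=2$, let $u_*\ge1$ be any finite constant. Define
$$k_1(u)=\mu(u)\int_u^\infty\frac{ds}{\mu(s)},\qquad k_2(u)=\mu(u)\int_u^{u_*}\frac{s\,ds}{\mu(s)},\qquad \eta_0=\frac{k_2-uk_1}{\mu},\qquad \eta_1(u)=\int_u^1\frac{k_2}{\mu}\,ds.$$
Then $\eta_0'=-k_1/\mu$, $\eta_0''=1/\mu$, $\eta_1'=-k_2/\mu$ and $\eta_1''=u/\mu$.

We have $2\le u\mu'/\mu\le4$, and $\mu\asymp u^n$ for $u\ge1$. Hence, for $u\le C\varepsilon^{-1/3}$,
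$$0\le k_1\le u,\quad|k_1'|\le3,\quad|k_2|\le CLu(1+u),\quad|k_2'|\le CL(1+u),\quad k_2^2/\mu\le CL^2(1+u^2).\tag{3.1}$$
For the last bound when $u\le1$, use $k_2/\mu\le C/u+\sigma/u^2$ and $\mu\le\min(2u^2,u^4/\sigma)$. The factor $L$ is needed only when $n=2$ and $u$ is large. Moreover,
$$\eta_1\ge-C(1+u),\qquad \eta_1(u)\le C+\frac\sigma u+\int_u^1\frac{s^2}{m(s)}\,ds\quad(u\le1).\tag{3.2}$$
In particular $\int\eta_1(u(0))^+\le C\Lambda$.

Rectangles $Q'=[s,t]\times K'$ and $Q=[s,t]\times K$ are called *nested* if $K'\Subset K\Subset I$. Constants may depend on $K$ and $K'$, but not on $s$ or $t$.

**Lemma 3.3.** *Suppose $\kappa\le C$. Then*
$$\mathcal D(Q_T)+\iint u^3\le C\varepsilon^{-1/2},\qquad \mathcal R(Q_T)+\iint u^2\le C\varepsilon^{-1/4},\tag{3.3}$$
*and for nested rectangles*
$$\mathcal R(Q')\le C\varepsilon^{1/6}\big(1+\mathcal D(Q)\big)^{5/6}.\tag{3.4}$$

*Proof.* We have
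$$\frac d{dt}\int\eta_1=\int uu_xw=\Big[\frac{u^2}2\Big]_0^P-\varepsilon\int uu_{xx}^2.$$
By (3.2) and Lemma 3.2, $\mathcal D(Q_T)\le C\Lambda+C(1+\mathcal D(Q_T)/\varepsilon)^{1/3}$. Hence $\mathcal D(Q_T)\le C\varepsilon^{-1/2}$.

Lemma 3.2 and Hölder's inequality in time give the rest of (3.3), and also $\varepsilon\iint(uu_x^2+u^3)\le C$. For (3.4), apply Lemma 3.2 to $v=\chi u$, where $\chi\ge0$ is a cutoff, and use $vv_{xx}^2\le C1_K(uu_{xx}^2+uu_x^2+u^3)$. ∎

**Lemma 3.4.** *Let $k\in C^2$ have $k(0)=k'(0)=0$ and $k''$ bounded. Let $\chi$ be smooth and vanish outside $K$. Then, for $Q=[s,t]\times K$,*
$$\Big|\iint_Q\chi k(u)(w-1)\Big|\le C\mathcal R(Q).\tag{3.5}$$
*For nested rectangles, $\iint_{Q'}u^2\le C(1+\mathcal R(Q))$.*

*Proof.* The first claim follows from
$$\int\chi k\,u_{xxx}=\int\Big(\tfrac12\chi k''u_x^3+\tfrac32\chi_xk'u_x^2+\chi_{xx}ku_x\Big).$$
For the second, take $k=u^2$ and $0\le\chi\le1$. By Lemma 3.1 and $u^4/\mu\le C(1+u^2)$, we have $|\iint_Q\chi u^2w|\le C(1+\iint_Q\chi u^2)^{1/2}$. ∎

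**Proposition 3.5.** *Suppose $\kappa\le C$. Let $K'\Subset K\Subset I$ and $S=\int_K\eta_1(u(s))^+$. Then*
$$\mathcal D([s,T]\times K')\le CS+CL^2\varepsilon^{-1/24}.\tag{3.6}$$

*Proof.* For a cutoff $\chi(x)$,
$$\frac d{dt}\int\chi\eta_1+\varepsilon\int\chi uu_{xx}^2=-\int\chi_x\Big(k_2w+\frac{u^2}2\Big)+\varepsilon\int\Big(\frac56\chi_xu_x^3+\frac12\chi_{xx}uu_x^2\Big).$$
We estimate $k_2w$ by Cauchy–Schwarz, Lemma 3.1 and (3.1), and then use Lemma 3.4. For nested rectangles inside $[s,T]\times K$ that start at time $s$, this gives
$$\mathcal D(Q')\le S+CL(1+\mathcal R(Q)).$$
By (3.3), $\mathcal D\le S+CL\varepsilon^{-1/4}$ on a first rectangle. By (3.4), $\mathcal R\le C\varepsilon^{1/6}(1+S)+CL\varepsilon^{-1/24}$ on a smaller one. A second application of the displayed inequality gives (3.6). ∎

We next weight $\eta_0$ by a function of the cumulative mass. Fix a smooth nondecreasing $\Theta$ with $\Theta=0$ on $(-\infty,0]$, $\Theta'>0$ on $(0,M/2)$, and $\Theta=1$ on $[M/2,\infty)$. Put $\Phi=\Theta^4$, so that $|\Phi'|+|\Phi''|\le C\Phi^{1/2}$.

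**Lemma 3.6.** *Let $\zeta(t,x)$ be smooth, and evaluate $\Phi$ and $\Phi'$ at $\zeta-h$. Suppose either that $\zeta$ is a constant in $(M/2,M)$, or that we integrate over a subinterval of $I$ near whose ends $\Phi$ vanishes. Then*
$$\frac d{dt}\int\Phi\eta_0+\frac\varepsilon2\int\Phi u_{xx}^2\le\int\Phi'F_\varepsilon+CL^2\varepsilon\int_{\{\Phi>0\}}\big((1+u)^2u_x^2+(1+u)^6\big),\tag{3.7}$$
*where $F_\varepsilon=\zeta_t\eta_0+k_2+u^2-\zeta_x(k_1+u)$.*

*Proof.* From (2.2), $h_t=-J$ and $h_x=u$, we get
$$\frac d{dt}\int\Phi\eta_0=\int\Phi'\zeta_t\eta_0+\int Gw,\qquad G=\Phi'(k_2-\zeta_xk_1)+\Phi u_x.$$
In both cases $G$ vanishes at the ends of the interval, so $\int Gw=\int G-\varepsilon\int G_xu_{xx}$. Next, $\int\Phi u_x\le\int\Phi'(u-\zeta_x)u$, since the only possible boundary term is $-u(t,0)$. Finally, (3.1) gives
$$|G_x-\Phi u_{xx}|\le CL\Phi^{1/2}\big((1+u)|u_x|+(1+u)^3\big).$$
Young's inequality concludes the proof. ∎

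Part (i) of the next result shows that the contact line has little effect behind the front. Part (ii) excludes a ridge of positive mass.

**Proposition 3.7.** *Assume (B) and $\kappa\le C$.*

(i) *Let $y<M$ and $x'\in I$. If $h(s,x')\le y$, then $\mathcal D([s,T]\times K)\le C\varepsilon^{-1/6}$ for every $K\Subset(0,x')$.*

(ii) *If $\kappa\to0$, then $u^\varepsilon$ is equi-integrable on $(0,T)\times K$ for every $K\Subset I$.*

*Proof.* Take $\zeta\equiv y'$ in (3.7), with $\max(y,M/2)<y'<M$. Here $\eta_0\ge0$. By (B), $u(0)$ is bounded below wherever $\Phi\ne0$. Hence (3.1) and (3.3) give
$$\sup_t\int\Phi\eta_0+\varepsilon\iint\Phi u_{xx}^2\le CL^2\varepsilon^{-1/4}.\tag{3.8}$$

(i) We have $\eta_0\ge c/(u+b)+\sigma/(6u^2)$, so (3.2) gives $\eta_1^+\le C(1+\eta_0^{1/2})$. At time $s$, $\Phi\ge c$ on $(0,x')$. Therefore $\int_0^{x'}\eta_1(u(s))^+\le CL\varepsilon^{-1/8}$, and Proposition 3.5 applies.

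(ii) Integration by parts gives
$$\int\frac{\Phi u_x^4}{(1+u)^2}=\int\frac{3\Phi u_x^2u_{xx}-\Phi'uu_x^3}{1+u}.$$
By Young's inequality, (3.8) and (3.3),
$$\varepsilon\iint\frac{\Phi u_x^4}{(1+u)^2}\le CL^2\varepsilon^{-1/4}.\tag{3.9}$$

For $N\ge1$, choose a convex $k\in C^2$ with $k=0$ on $[0,N]$ and $k'=1$ on $[N+1,\infty)$. Let $\phi=\chi(x)\Phi$, where $0\le\chi\le1$ is a cutoff supported in $K_1\Subset I$. Then
$$\int\phi k=\int\phi kw+\varepsilon\int\Big(\phi_xku_{xx}-\frac12\phi_xk'u_x^2-\frac12\phi k''u_x^3\Big).\tag{3.10}$$
We estimate the time integrals of the four terms on the right.

Since $k^2/\mu\le C/N$, the first is at most $CN^{-1/2}$ by Lemma 3.1.

Since $|\phi_x|\le C(1+u)$, the second and third are at most $C\varepsilon\int_0^T\!\int_{K_1}(u^2|u_{xx}|+uu_x^2)$. For a larger cutoff $\chi_1$ we have
$$\int\chi_1uu_x^2=-\tfrac12\int\chi_1u^2u_{xx}+\tfrac16\int\chi_1''u^3.$$
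So Cauchy–Schwarz, (3.3), and (3.6) with $s=0$ bound these two terms by $C\kappa^{1/2}+o(1)$.

By (3.9) and Hölder's inequality, the fourth is at most $C_N\varepsilon^{1/4}(L^2\varepsilon^{-1/4})^{3/4}$, which tends to zero.

Let $\delta>0$. On $\{h\le y'-\delta\}$ we have $\Phi\ge\Phi(\delta)$, and the complement carries mass at most $M-y'+\delta+o(1)$. Consequently
$$\limsup_{N\to\infty}\ \limsup_{\varepsilon\to0}\iint\chi k(u)\le T(M-y'+\delta).$$
Let $y'\to M$ and $\delta\to0$. ∎

The last estimate is used only for the negative result.

**Lemma 3.8.** *Assume (B) and $\Lambda\ge L$. For $t\in(0,T]$, let $\theta=\|u_x(t)\|_\infty$. If $\theta>0$, there is an interval $S$ of length at most $C\varepsilon^{-1/3}/\theta$ such that*
$$\varepsilon^{1/2}\theta\le C\Big(\int_Su\Big)^{1/2}+C\Big(\kappa\int_S\mu w^2\Big)^{1/5}+C\Big(\varepsilon\int_S\mu w^2\Big)^{1/4}.\tag{3.11}$$

*Proof.* Let $Z=u_x^2-2uu_{xx}$, so that $\varepsilon Z_x=2u(1-w)$. At a point where $|u_x|=\theta$, we have $Z=\theta^2$. Move from this point in the direction in which $u$ decreases. Since
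$$\partial_x\frac{u_x^2-\theta^2/2}{u}=\Big(\frac{\theta^2}2-Z\Big)\frac{u_x}{u^2},$$
the inequality $u_x^2>\theta^2/2$ persists as long as $Z\ge\theta^2/2$. But $u_x=0$ at the walls, so $Z$ reaches $\theta^2/2$ before a wall is met.

Let $S$ be the interval traversed. Its length is bounded as claimed by Lemma 3.1, and
$$\frac{\varepsilon\theta^2}4\le\int_Su+\Big(\int_S\mu w^2\Big)^{1/2}\Big(\int_S\frac1{u+b}+\frac\sigma{u^2}\Big)^{1/2}.$$
The last integral is at most $C\Lambda/\theta+\varepsilon$, by the lower bound on the slope and (2.5). This gives (3.11). ∎

## 4. Convergence Results

We say that *convergence holds* if, for all $T>0$ and $P'<P$,
$$u^\varepsilon\to\bar u\ \text{ in }L^1((0,T)\times(0,P')),\qquad h^\varepsilon\to\bar h\ \text{ uniformly on }[0,T]\times[0,P'].$$
The lower wall is excluded because mass eventually collects there.

**Theorem 4.1.** *Assume (A₁), (A₂) and $\Lambda\le C\varepsilon^{-1/6}$. Then convergence holds. In particular, it holds for $m=u^n$ whenever $2\le n<3$.*

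**Theorem 4.2.** *Assume (A₁), (A₂) and (B). If $\varepsilon^{1/2}\log(1/b)\to0$, then convergence holds.*

**Theorem 4.3.** *Assume (A₁), (A₂) and (B). If $\liminf\varepsilon^{1/2}\log(1/b)>0$, then no subsequence of $u^\varepsilon$ converges to $\bar u$ in the sense of distributions on $(0,\infty)\times I$. If $\varepsilon^{1/2}\log(1/b)\to\infty$, then $\sup_{t\le T}\int_x^Pu^\varepsilon\to0$ for all $T>0$ and $x>x_0$.*

Theorems 4.1 and 4.2 follow from a common statement. Fix $T$, and pass to a subsequence along which $u^\varepsilon$ generates a Young measure $\nu$ and $h^\varepsilon\rightharpoonup H$ weakly-$\star$ in $L^\infty(Q_T)$. Define the *wet set*
$$\Omega=\big\{(t,x)\in[0,T)\times I:\ x<x_0,\ \text{ or }H<M\text{ on a subset of }(0,t)\times(x,P)\text{ of positive measure}\big\}.$$
It is relatively open, and it contains $[t,T)\times(0,x]$ whenever it contains $(t,x)$. Outside $\Omega$, $H=M$ a.e. We consider the condition
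$$\mathcal D(Q)\le C_Q\,\varepsilon^{-1/6}\quad\text{for every compact }Q\subset\Omega.\tag{4.1}$$

**Theorem 4.4.** *Suppose that $\kappa\le C$, that (4.1) holds, and that $u^\varepsilon$ is equi-integrable on $(0,T)\times K$ for all $K\Subset I$. Then $H=\bar h$ and $\nu=\delta_{\bar u}$. The convergence of $h^\varepsilon$ is locally uniform on $[0,T)\times[0,P)$.*

We first describe the limit inside $\Omega$.

**Lemma 4.5.** *Suppose that $\kappa\le C$ and that (4.1) holds. Then, locally in $\Omega$:*

(a) *$u^\varepsilon$ is bounded in $L^2$, and $(u^\varepsilon)^2$ is equi-integrable if $n>2$;*

(b) *$H_x=\langle\nu,\lambda\rangle$, $H_t+\langle\nu,f\rangle\le0$, and $H\le h_0$;*

(c) *if $(t_\varepsilon,x_\varepsilon)\to(t,x)\in\Omega$, every limit point of $h^\varepsilon(t_\varepsilon,x_\varepsilon)$ lies between $H(t+,x-)$ and $H(t-,x+)$, with the convention $H(0-,\cdot)=h_0$.*

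*Proof.* By (3.4), $\mathcal R\le C\varepsilon^{1/36}$ on compact subsets of $\Omega$. Lemma 3.4 then gives the $L^2$ bound, and hence $H_x=\langle\nu,\lambda\rangle$.

For $n>2$, apply (3.5) to a function $0\le k\le u^2$ that vanishes on $[0,N]$ and equals $u^2$ on $[2N,\infty)$. Since $k^2/\mu\le CN^{2-n}k$, we get $\limsup\iint\chi k\le CN^{2-n}$ for each cutoff $\chi$ supported in $\Omega$. This proves (a).

Now let $[t_1,t_2]\times K\subset\Omega$ be compact, let $\chi(x)\ge0$ be a cutoff supported in $K$, and set $E(t)=\frac\varepsilon2\int\chi u_x^2$. Then
$$E'=\int\chi(J-\mu w^2)-\varepsilon\int(2\chi_xu_{xx}+\chi_{xx}u_x)J.\tag{4.2}$$
Since $\mu\le C\varepsilon^{-2/3}u$, the last term has $L^1$ norm in time at most $C\varepsilon^{1/6}(\mathcal D+\mathcal R)^{1/2}$, which tends to zero. Also $J-\mu w^2\le\mu/4$. Hence
$$E(t)\le E(s)+C(t-s)\varepsilon^{-2/3}+o(1)\qquad(s\le t).$$
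An integration by parts gives $E(s)\le C\varepsilon(\int_Kuu_{xx}^2)^{1/2}+C\varepsilon^{2/3}$. Average over $s\in[t-\varepsilon^{3/4},t]$, enlarging the rectangle slightly backwards in time. If $t\le\varepsilon^{3/4}$, take $s=0$ and use (A₂) instead. By (4.1), $E\to0$ uniformly.

Thus (4.2) gives, uniformly for $t_1\le s\le t\le t_2$,
$$\int\chi\big(h^\varepsilon(s)-h^\varepsilon(t)\big)=\int_s^t\!\int\chi\mu w^2+o(1).\tag{4.3}$$

For $k\in C_c^2(0,\infty)$ we have $\mu w^2\ge2kw-k^2/\mu$. By (3.5), for test functions $\chi(t,x)$ supported in $\Omega$,
$$\iint\chi\,(2kw-k^2/\mu)\longrightarrow\iint\chi\,\langle\nu,2k-k^2/f\rangle.\tag{4.4}$$
Letting $k\uparrow f$, we deduce from (4.3) that $H_t+\langle\nu,f\rangle\le0$. Taking $s=0$ in (4.3) gives $H\le h_0$ for $x<x_0$, while $h_0=M$ elsewhere. This proves (b).

Finally, $h^\varepsilon$ is nondecreasing in $x$, and by (4.3) its local averages are nonincreasing in $t$ up to $o(1)$. So $h^\varepsilon(t_\varepsilon,x_\varepsilon)$ is asymptotically at least the mean of $H$ over any small box later than and to the left of $(t,x)$. The upper bound in (c) follows in the same way. ∎

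*Proof of Theorem 4.4.*

**Step 1: $H\le\bar h$.** By equi-integrability, $H_x=\langle\nu,\lambda\rangle$ in all of $Q_T$, and this vanishes a.e. outside $\Omega$. By Lemma 4.5 and the shape of $\Omega$, $H$ is nonincreasing in $t$ throughout $Q_T$. Jensen's inequality then shows that $H_t+f(H_x)\le0$ in $Q_T$.

Since $H\le h_0$, this inequality persists if we set $H=0$ for $x<0$. Mollifying and integrating along straight lines, we obtain $H\le\bar h$ from (2.1). In particular,
$$\{(t,x)\in[0,T)\times I:\ \bar h(t,x)<M\}\subset\Omega.\tag{4.5}$$

**Step 2: a contact point.** Fix $y<M$ and $\delta>0$. Mollify $\min(\bar h,y)$ to obtain a smooth function $g$ on $\{t\ge0\}$ such that:

- $g_t+f(g_x)\le0$;
- $|g-\min(\bar h,y)|\le\delta/2$;
- $g=y$ near every point where $\bar h=M$.

Set
$$\zeta_0=g-\delta\Big(1+\frac1{T-t}+\frac1{P-x}\Big),\qquad \underline H(t,x)=H(t+,x-).$$
Then $\partial_t\zeta_0+f(\partial_x\zeta_0)<0$. Moreover $\zeta_0<h_0$ at $t=0$, and $\zeta_0<0$ at $x=0$. We claim that $\underline H\ge\zeta_0$.

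If not, the lower semicontinuous function $\underline H-\zeta_0$ attains a minimum $-d<0$ at some $z_0\in[0,T)\times I$. Near a point where $\bar h=M$, this function is strictly increasing in $x$. Hence $\bar h(z_0)<M$, and $z_0\in\Omega$ by (4.5).

Write $\partial_t\zeta_0(z_0)=-f(a_0)$ and $\partial_x\zeta_0(z_0)=p$, where $a_0>\max(p,0)$. For small $r>0$, let $B$ be the ball of radius $r$ about $z_0$, intersected with $\{t\ge0\}$. On $B$, define
$$\zeta=\zeta_0-d+\tfrac14\min(d,M,r^2)-|z-z_0|^2.$$
By Lemma 4.5(c), for small $\varepsilon$ the weight $\Phi(\zeta-h^\varepsilon)$ vanishes near the circle $|z-z_0|=r$. It also vanishes at $t=0$, because $\zeta<h_0$ there.

The function $\Phi'(\zeta-H)$ is positive on a set of positive measure, by the definition of $\underline H$. Let $\langle\!\langle\cdot\rangle\!\rangle$ denote the average with respect to the normalized measure $\Phi'(\zeta-H)\,d\nu\,dx\,dt$ on $B$.

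Choose $a=a_0-O(r)$ so that $0\le-\zeta_t-f(a)\le Cr$ on $B$. Integrate the $x$- and $t$-derivatives of $\Phi(\zeta-H)$ and use Lemma 4.5(b). The singular part of the $t$-derivative is nonnegative, so
$$\langle\!\langle\lambda\rangle\!\rangle=p+O(r),\qquad \langle\!\langle f\rangle\!\rangle\le f(a)+Cr.\tag{4.6}$$

**Step 3: the entropy inequality.** Integrating (3.7) in time gives
$$\liminf_{\varepsilon\to0}\iint_B\Phi'(\zeta-h^\varepsilon)F_\varepsilon\ge0.$$
As $\varepsilon\to0$, $\eta_0$ converges locally uniformly on $(0,\infty)$ to a decreasing function $\bar\eta$. It satisfies $\bar\eta(0+)=\infty$ and $\bar\eta'f'=-\gamma$, where $\gamma=n/(n-1)$. For $n>2$ we have $\bar\eta\ge0$. For $n=2$ we have $\bar\eta=\log(u_*/\lambda)-1$, and we choose $u_*\ge ea_0$. In both cases $\bar\eta(a)\ge0$ and $\bar\eta\ge-C(1+\lambda)$.

Since $\zeta_t<0$, for each $N$ the functions $\max(F_\varepsilon,-N)$ converge locally uniformly in $\lambda\ge0$ to $\max(F,-N)$, where
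$$F=(\zeta_t+f)\bar\eta+\gamma\lambda(\lambda-\zeta_x).$$
They are equi-integrable along $u^\varepsilon$. For $n>2$ this follows from Lemma 4.5(a). For $n=2$ it follows from the $L^2$ bound, because then $k_2+u^2\le C$. Also $h^\varepsilon\to H$ a.e. in $B$ by Lemma 4.5(c). Lemma 2.1, followed by $N\to\infty$, gives $\langle\!\langle F\rangle\!\rangle\ge0$.

On the other hand, Cauchy–Schwarz and $\bar\eta'f'=-\gamma$ give
$$(f(\lambda)-f(a))(\bar\eta(\lambda)-\bar\eta(a))\le-\gamma(\lambda-a)^2.$$
Consequently
$$F\le\bar\eta(a)(f-f(a))+\gamma(2a\lambda-a^2-p\lambda)+Cr(1+\lambda).$$
By (4.6), $0\le-\gamma(a-p)^2+Cr$. This is false for small $r$, which proves the claim of Step 2.

**Step 4: conclusion.** Letting $\delta\to0$ and $y\to M$, we find $H=\bar h$. In $\Omega$ we now have
$$\langle\nu,f\rangle\le-\bar h_t=f(\langle\nu,\lambda\rangle),$$
so $\nu=\delta_{\bar u}$ by strict convexity. Outside $\Omega$, $\nu=\delta_0$.

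Lemma 4.5(c) gives locally uniform convergence of $h^\varepsilon$ in $\Omega$. This extends to $[0,T)\times[0,P)$ by (4.5), the monotonicity of $h^\varepsilon$ in $x$, and $0\le h^\varepsilon\le M+o(1)$. ∎

*Proof of Theorems 4.1 and 4.2.* In the setting of Theorem 4.1, apply (3.6) with $s=0$. It gives $\mathcal D([0,T]\times K)\le C\varepsilon^{-1/6}$ for every $K\Subset I$. By (3.4) and Lemma 3.4, $u^\varepsilon$ is then bounded in $L^2((0,T)\times K)$.

In the setting of Theorem 4.2, let $(t,x)\in\Omega$. If $x<x_0$, we use Proposition 3.7(i) with $s=0$. Otherwise, the definition of $\Omega$ and weak convergence provide $t'<t$, $x'>x$, $y<M$, and times $s_\varepsilon\le t'$ such that $h^\varepsilon(s_\varepsilon,x')\le y$. Proposition 3.7(i) applies again. This proves (4.1), using only $\kappa\le C$. Proposition 3.7(ii) gives the equi-integrability.

In both cases Theorem 4.4 applies to every subsequence and every $T$. Lemma 2.1 gives local $L^1$ convergence, and the convergence of $h^\varepsilon$ controls the mass near $x=0$. ∎

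*Proof of Theorem 4.3.* We first show that moving the front requires steep slopes. Let $0<\Delta<P-x_0$ and $0<\delta<\min(1,M)$. Suppose that at some time $t\le T_1$ the mass beyond $x_0+\Delta$ is at least $\delta$. We claim that, for small $\varepsilon$,
$$\int_0^{T_1}(1+\theta)\,dt\ge c\Lambda,\qquad\theta(t)=\|u_x(t)\|_\infty.\tag{4.7}$$

For $z\in[b,\delta]$, define $X(t,z)$ by $\int_X^Pu=z$. Then $X_t=J/u$, and
$$\int\mu w^2\,dx\ge\int_b^\delta X_t^2\,\frac{u}{\mu}\,dz.$$
By (2.5), $X(0,z)<x_0$. By assumption, $X(\cdot,z)$ reaches $x_0+\Delta$ by time $T_1$. Until it does, some point to its right has $u\le Cz$. Since $|(u^2)_x|\le2\theta u$, it follows that at $X(t,z)$
$$\mu/u\le u(u+b)\le C(1+\theta)z.$$
Cauchy–Schwarz in time gives
$$\int_0^{T_1}X_t^2\,\frac u\mu\,dt\ge\frac{c\,\Delta^2}{z\int_0^{T_1}(1+\theta)\,dt}.$$
Integrating in $z$ produces the factor $\log(\delta/b)\ge\Lambda/2$. Lemma 3.1 now gives (4.7).

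Suppose first that $\kappa\to\infty$. Lemmas 3.8 and 3.1 give
$$\varepsilon^{1/2}\int_0^{T_1}(1+\theta)\,dt\le C\kappa^{1/5},$$
which contradicts (4.7). As $\Delta$, $\delta$ and $T_1$ are arbitrary, the second assertion follows. The front of $\bar u$ does eventually pass $x_0$, since $\bar h(t,x_0)\le tf^*(x_0/t)\to0$ as $t\to\infty$. So $u^\varepsilon$ cannot converge to $\bar u$ along such a sequence.

It remains to exclude a subsequence along which $\kappa\to\kappa_0\in(0,\infty)$ and $u^\varepsilon\to\bar u$ in distributions. By finite speed of propagation, there is a time $T_1$ at which the front of $\bar u$ lies in $(x_0,P)$. Take $T>T_1$.

As shown above, (4.1) holds, so Lemma 4.5 applies. From $H_x=\bar u$ and $0\le H\le h_0$ we get $H=\bar h$. As in Step 4, $h^\varepsilon\to\bar h$ uniformly on $[0,T_1]\times[0,P]$, since the front has not reached the wall. In particular, (4.7) holds.

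Below, all time integrals are over $(0,T_1)$. By (2.3) and (A₂),
$$\limsup\iint\mu w^2\le\int\big(h_0-\bar h(T_1)\big)=\iint f(\bar u).\tag{4.8}$$
Let $A_\varepsilon$ be any sets with $|A_\varepsilon|\to0$. Removing $A_\varepsilon$ changes the left side of (4.4) by at most $C|A_\varepsilon|^{1/2}$. Letting $k\uparrow f$ and $\chi\uparrow1_\Omega$, and using Jensen's inequality, we obtain
$$\liminf\iint_{A_\varepsilon^c}\mu w^2\ge\iint f(\bar u).$$
Comparison with (4.8) shows that
$$\iint_{A_\varepsilon}\mu w^2\to0.\tag{4.9}$$

At times when $\theta\ge\varepsilon^{-5/12}$, the interval $S$ of Lemma 3.8 has length at most $C\varepsilon^{1/12}$. Hence $\int_Su\to0$ uniformly. For each $t$, let $A_\varepsilon(t)$ be the leftmost interval of length $C\varepsilon^{1/12}$ that maximizes $\int\mu w^2$. Then (3.11) and (4.9) give
$$\varepsilon^{1/2}\int_0^{T_1}(1+\theta)\,dt\to0.$$
By (4.7), the same quantity is at least $c\kappa$, and $\kappa\to\kappa_0>0$. This contradiction completes the proof. ∎
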